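\documentclass[12pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\rd{\mathrm d}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the Bernoulli property for skew products with exponentially mixing fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

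\begin{document}

\maketitle

\begin{abstract}
Dong and Qiao proved that a skew product over a mixing Anosov diffeomorphism with a Gibbs measure is Bernoulli when the cocycle has nonzero mean and the $\R^k$-action in the fiber mixes exponentially to an SRB measure. We give a short proof from the basic theorems of Pesin theory and Ornstein theory. It rests on one estimate: given an exponentially small cube containing a point, the next $n$ steps of its itinerary are almost independent of its unstable plaque.

The proof allows any Bernoulli base and any integrable cocycle. It does not use the theorem that exponentially mixing SRB measures are Bernoulli, which it proves along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Exponential mixing concerns smooth observables, whereas the Bernoulli property depends only on the measure. Kanigowski \cite{Kan18} passed from the first to the second for homogeneous systems. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH24} did so for every $C^{1+\beta}$ diffeomorphism preserving a smooth measure. Maldonado \cite{Mal25} extended their theorem to SRB measures and to the volume limits of Ben Ovadia and Rodriguez Hertz \cite{BORH23}. The last two proofs cover most of the manifold by small boxes, build fake center-stable foliations on the boxes, and match unstable leaves along these foliations.

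We are concerned with skew products
\begin{equation}\label{eq:F}
F(x,y)=\bigl(f(x),\rho_{\tau(x)}y\bigr),
\end{equation}
where $f$ preserves a probability measure $\mu$ on $X$, the $\R^k$-action $\rho$ preserves a probability measure $m$ on $Y$, and $\tau\colon X\to\R^k$. Their behavior depends on the drift $\mu(\tau)=\int\tau\,\rd\mu$. With zero drift, $F$ may fail to be Bernoulli even when $f$ and $\rho$ both mix exponentially \cite{DDKN22-2}. With nonzero drift and a large deviation bound, $F$ inherits exponential mixing \cite{DDKN22-1}, so it is Bernoulli if $\mu\times m$ is smooth or SRB \cite{DKRH24,Mal25}. Doucette \cite{Dou26} has treated $\mathrm{PSL}_2(\R)$-valued cocycles over smooth exponentially mixing bases.

For a general Gibbs measure $\mu$, the product need not be SRB. This case was settled by Dong and Qiao \cite{DQ26}, whose proof is the only one we know. They carry the boxes, foliations and equidistribution lemmas of \cite{Mal25} over to the time-dependent fiber maps. They then combine the resulting matching with a second one, built from a Markov coding of the base.

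In this paper we prove their theorem without these constructions. No lemma or theorem of \cite{DQ26,Mal25,DKRH24} is used.

\subsection{Main results}

Let $Y$ be a closed Riemannian manifold of dimension $d$ with normalized volume $\vol$, and let $0<\beta\le1$. An invariant probability measure of a $C^{1+\beta}$ diffeomorphism is \textbf{SRB} if almost every point has a positive Lyapunov exponent and the conditional measures on unstable manifolds are absolutely continuous.

\begin{definition}
Let $\rho$ be an $\R^k$-action on $Y$ and $\lambda$ a probability measure on $Y$. Suppose that for some $r,C,c>0$,
\[
\Bigl|\int (g\circ\rho_{\mathbf t})\,h\,\rd\lambda\Bigr|\le Ce^{-c\|\mathbf t\|}\|g\|_{C^r}\|h\|_{C^r}
\]
for all $\mathbf t\in\R^k$ and all $g,h\in C^r(Y)$ with $\lambda(h)=0$. If $\lambda$ is invariant, the action is \textbf{exponentially mixing} for $\lambda$. If $\lambda=\vol$, invariant or not, \textbf{volume is almost exponentially mixing}.
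\end{definition}

For a single diffeomorphism $T$ preserving $m$, both notions lead to an estimate of the form
\begin{equation}\label{eq:mix}
\Bigl|\int (g\circ T^n)\,h\,\rd\lambda-m(g)\lambda(h)\Bigr|\le Ce^{-cn}\|g\|_{C^r}\|h\|_{C^r},\qquad n\ge0.
\end{equation}
With $\lambda=m$, this is exponential mixing of $T$. If volume is almost exponentially mixing for $T$, then by \cite{BORH23} there is an invariant $m$ satisfying \eqref{eq:mix} with $\lambda=\vol$. When this $m$ is nonatomic, it is an ergodic SRB measure and is called the \textbf{limit SRB measure}.

Here is the theorem of Dong and Qiao.

\begin{theorem}[{\cite[Theorem 1.1]{DQ26}}]\label{thm:DQ}
Let $f$ be a topologically mixing $C^{1+\beta}$ Anosov diffeomorphism of a closed manifold $X$, and $\mu$ the equilibrium state of a H\"older potential. Let $\rho$ be a locally free $C^{1+\beta}$ action of $\R^k$ on $Y$, and $\tau\colon X\to\R^k$ a $C^{1+\beta}$ map with $\mu(\tau)\ne\mathbf0$. Assume one of the following.
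\begin{itemize}
\item[(a)] The action is exponentially mixing for $m$, and $m$ is an SRB measure of every $\rho_{\mathbf t}$, $\mathbf t\neq\mathbf0$.
\item[(b)] Volume is almost exponentially mixing, and $m$ is the limit SRB measure of every $\rho_{\mathbf t}$, $\mathbf t\neq\mathbf0$.
\end{itemize}
If $\mu\times m$ is ergodic for the map \eqref{eq:F}, then $(X\times Y,F,\mu\times m)$ is Bernoulli.
\end{theorem}

We deduce it from a statement in which the base has no geometry and only one element of the action has to mix.

\begin{theorem}\label{thm:main}
Let $(X,f,\mu)$ be a Bernoulli automorphism, $\tau\in L^1(\mu;\R^k)$, and $\rho$ a $C^{1+\beta}$ action of $\R^k$ on $Y$ preserving $m$. Put $T=\rho_{\mu(\tau)}$. Suppose that $m$ is an ergodic SRB measure of $T$, and that \eqref{eq:mix} holds with $\lambda=m$ or with $\lambda=\vol$. Then $(X\times Y,F,\mu\times m)$ is Bernoulli.
\end{theorem}

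In particular, local freeness and the ergodicity of $\mu\times m$ need not be assumed in Theorem \ref{thm:DQ}.

\begin{remark}
The argument applies to any $C^{1+\beta}$ diffeomorphism $T$ with an ergodic SRB measure satisfying \eqref{eq:mix} for $\lambda=m$ or $\lambda=\vol$. Take $X$ to be a point and $\sigma_i=\Id$ in \S\ref{sect:skew}. This gives a new proof of Theorems A and B of \cite{Mal25}.
\end{remark}

\subsection{Structure of the paper}

The tools we quote are listed in \S\ref{sect:prelim}. In \S\ref{sect:holonomy} we prove an elementary lemma on Lipschitz graphs. In \S\ref{sect:fiber} we use it to obtain an approximate Markov property for $T$ on exponentially small cubes. Applying this property twice shows that the itinerary between times $\epsilon n$ and $n$ is asymptotically independent of the unstable plaque. We pass to the skew product and prove Theorem \ref{thm:main} in \S\ref{sect:skew}. Theorem \ref{thm:DQ} is deduced in \S\ref{sect:DQ}.

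Several ideas come from earlier work. The plan of spending $\epsilon n$ iterates to reach an exponentially small scale, at which subexponential growth is harmless, is that of \cite{DKRH24}. The map in Lemma \ref{lem:holonomy} is a fake center-stable holonomy in the sense of \cite{DKRH24,BW10}, built by Hadamard's graph transform. Thickening a leaf in order to apply mixing goes back to Margulis \cite{Mar04}. Boxes with little mass near their boundaries appear in \cite{Mal25}, and exponentially small Bowen balls in \cite{BORH23}. Our last step combines the relative very weak Bernoulli property of Thouvenot's theory \cite{Tho75,Kie84} with the almost block independence of Shields \cite{Shi79}.

Two changes make the proof short. First, we compare the laws of itineraries atom by atom. Each atom gets its own holonomy, which is used only for a one-sided inequality between two masses. Holonomies of different atoms need not be compatible, so no foliation or matching map has to be assembled, and no H\"older estimate for Oseledets spaces or SRB densities is needed. Second, all the geometry is done for the single map $T$. The cocycle enters only through Birkhoff's theorem, and the base is handled by conditioning on it.

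\section{Preliminaries}\label{sect:prelim}

An automorphism is \textbf{Bernoulli} if it is isomorphic to the shift on an i.i.d.\ sequence with values in a standard probability space. A stationary process is Bernoulli if its shift is. We use three theorems of Ornstein \cite{Orn74}.
\begin{itemize}
\item[(O1)] A factor of a Bernoulli automorphism is Bernoulli.
\item[(O2)] Let $Z$ be a stationary process with a finite alphabet. Suppose that for every $\epsilon>0$ it has a stationary joining with a Bernoulli process $\bar Z$ on the same alphabet such that $\mathbb P(Z_0\ne\bar Z_0)<\epsilon$. Then $Z$ is Bernoulli.
\item[(O3)] An automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}

From now on, $T$ is a $C^{1+\beta}$ diffeomorphism of $Y$ with an ergodic SRB measure $m$. Let $E^u$ be the sum of the Oseledets spaces with positive exponents, and $u=\dim E^u$. On $\R^d=\R^u\times\R^{d-u}$ we use the maximum of the two Euclidean norms. For a measurable partition $\zeta$, we write $\zeta(y)$ for the atom containing $y$ and $m^\zeta_y$ for the conditional measure on it. We write $\nu_B=\nu(\cdot\cap B)/\nu(B)$, with $\nu_B=\nu$ if $\nu(B)=0$.

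We need two facts from Pesin theory. The first is the Oseledets--Pesin reduction \cite[Theorem S.2.10]{KH95}. The second is the partition of Ledrappier and Strelcyn \cite[Proposition 3.1]{LS82}, together with the unstable manifold theorem and the SRB property. See \cite{BP07} for both in the $C^{1+\beta}$ setting.
\begin{itemize}
\item[(P1)] For every small $\gamma>0$ there are linear isomorphisms $L_y\colon\R^d\to T_yY$, defined and measurable on an invariant set of full measure, such that $L_y(\R^u\times\{0\})=E^u(y)$, $\frac1n\log\|L_{T^ny}^{\pm1}\|\to0$, and
\[
L_{Ty}^{-1}\circ D_yT\circ L_y=M^u_y\oplus M^{cs}_y,\qquad
\|(M^u_y)^{-1}\|\le e^{-\gamma},\quad \|M^{cs}_y\|\le e^{\gamma}.
\]
\item[(P2)] There is a measurable partition $\xi$ such that $T^{-1}\xi$ refines $\xi$ and the following holds for almost every $y$. The atom $\xi(y)$ lies in an embedded $C^1$ disc of dimension $u$ (an iterate of a local unstable manifold) tangent to $E^u(y)$ at $y$, and $m^\xi_y$ is absolutely continuous on this disc. Moreover,
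\[
\diam T^{-i}\bigl(\xi(y)\bigr)\le\ell(y)e^{-\chi i},\qquad i\ge0,
\]
where $\chi>0$ is a constant and $\ell$ is a finite measurable function.
\end{itemize}
If $\xi$ satisfies (P2), then so does $T^{-l}\xi$ for every $l\ge0$.

In \eqref{eq:mix} we may replace the $C^r$ norm by $\|g\|_{\Lip}=\sup|g|+\Lip g$, at the cost of decreasing $c$. Indeed, we may take $r$ to be an integer. Mollifying $g$ and $h$ at scale $t$ bounds the left side by $C(t+t^{-2r}e^{-cn})\|g\|_{\Lip}\|h\|_{\Lip}$, and we choose $t=e^{-cn/(2r+1)}$. Below, $c$ is the rate for Lipschitz functions, and $C$ denotes constants independent of $n$.

For a finite partition $\cA$ and probability measures $\nu,\nu'$, put
\[
\|\nu-\nu'\|_\cA=\frac12\sum_{A\in\cA}|\nu(A)-\nu'(A)|=\sum_{A\in\cA}\bigl(\nu(A)-\nu'(A)\bigr)^+ .
\]
The dependence of $\cA$ on a measurable partition $\zeta$ is
\[
\dep(\cA,\zeta)=\int\|m^\zeta_y-m\|_\cA\,\rd m(y).
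\]
By convexity, it does not decrease when either partition is refined. Also, $\dep(T^{-N}\cA,\zeta)=\dep(\cA,T^N\zeta)$.

\begin{lemma}\label{lem:grid}
Let $\nu$ be a finite measure on $\R^q$ and $s>0$. There is a translate of the grid of cubes of side $s$ such that, for all $t>0$, the $t$-neighborhood of its walls has measure at most $C_q\sqrt{t/s}\;\nu(\R^q)$. Here $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
For a fixed point $v$, the average of $(s/\dist(v,\text{walls}))^{1/2}$ over all translates is a finite constant $C_q$. So for some translate the $\nu$-integral of this function is at most $C_q\nu(\R^q)$. Apply Markov's inequality.
\end{proof}

Let $\dist_n(y,y')=\max_{0\le i\le n}\dist(T^iy,T^iy')$. For a finite Borel partition $\cA$, set
\[
\partial^n_t\cA=\{y:\dist_n(y,Y\setminus\cA(y))<t\},\qquad \partial_t\cA=\partial^0_t\cA .
\]
Embedding $Y$ in a Euclidean space and applying Lemma \ref{lem:grid}, we obtain finite partitions $\cQ_s$, $0<s\le1$, with atoms of diameter at most $s$ and
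\begin{equation}\label{eq:Q}
m(\partial_t\cQ_s)\le C\sqrt{t/s}\qquad\text{for all }t>0,
\end{equation}
where $C$ depends only on $Y$.

\begin{definition}
Let $\kappa>0$. A sequence $(\cA_n)$ of finite Borel partitions of $Y$ is \textbf{$\kappa$-regular} if $m(\partial^n_{e^{-\kappa n}}\cA_n)\to0$.
\end{definition}

The join of two $\kappa$-regular sequences is $\kappa$-regular. By \eqref{eq:Q}, so is the sequence $\bigvee_{i=0}^nT^{-i}\cQ_{e^{-\kappa n/2}}$. Hence every $\kappa$-regular sequence has a $\kappa$-regular refinement whose atoms have $\dist_n$-diameter at most $e^{-\kappa n/2}$.

\section{Holonomy between graphs}\label{sect:holonomy}

This section contains the only nonlinear estimate of the paper. An \emph{orbit} of a sequence of maps $T_0,\dots,T_n$ is a sequence $v_0,\dots,v_{n+1}$ with $v_{i+1}=T_i(v_i)$.

\begin{lemma}\label{lem:holonomy}
Let $0<\theta\le1/3$. For $0\le i\le n$, let $T_i=(M^u_i\oplus M^{cs}_i)+R_i$ be maps of $\R^u\times\R^{d-u}$, where $M^u_i,M^{cs}_i$ are linear and
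\[
\|(M^u_i)^{-1}\|\le1,\qquad\|M^{cs}_i\|\le1,\qquad\sum_{i=0}^n\Lip R_i\le\theta .
\]
Let $\varphi\colon\R^u\to\R^{d-u}$ be $\theta$-Lipschitz and let $b\in\R^{d-u}$. Then there is a homeomorphism $H$ of $\R^u$ such that:
\begin{itemize}
\item[(H1)] $\Leb(HE)\ge(1-\theta)^{2u}\Leb(E)$ for every Borel set $E$;
\item[(H2)] for every $w$, we have $|H(w)-w|\le2\theta|\varphi(w)-b|$, and the orbits of $(w,\varphi(w))$ and $(H(w),b)$ stay within $2|\varphi(w)-b|$ of each other.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta_i=\Lip R_i$, so that $\prod(1-\theta_i)\ge1-\theta$. On the graph of a $t_i$-Lipschitz function with $t_i\le1$, the first coordinate of $T_i$ has the form $M^u_i\circ(\Id+S)$ with $\Lip S\le\theta_i$. This is a homeomorphism of $\R^u$. It multiplies distances by at least $1-\theta_i$, and it multiplies measures by $|\det M^u_i|$ up to a factor between $(1-\theta_i)^u$ and $(1-\theta_i)^{-u}$. The image of the graph is therefore the graph of a $t_{i+1}$-Lipschitz function on $\R^u$, where
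\[
t_{i+1}=\frac{t_i+\theta_i}{1-\theta_i},\qquad\text{that is,}\qquad 1+t_{i+1}=\frac{1+t_i}{1-\theta_i}.
\]
Starting from $t_0=\theta$, we get $1+t_i\le(1+\theta)/(1-\theta)\le2$ at every step, so the induction continues.

Let $\Psi_\varphi(w)$ be the first coordinate of $T_n\circ\dots\circ T_0(w,\varphi(w))$, and define $\Psi_b$ in the same way for the constant function $b$. Both are homeomorphisms. Both multiply measures by $\prod|\det M^u_i|$, up to a factor between $(1-\theta)^u$ and $(1-\theta)^{-u}$. Thus $H=\Psi_b^{-1}\circ\Psi_\varphi$ satisfies (H1).

Let $(p_i,q_i)$ be the difference of the two orbits in (H2) at time $i$, and let $\delta=\max_i|(p_i,q_i)|$. Then
\[
p_{n+1}=0,\qquad |p_i|\le|p_{i+1}|+\theta_i\delta,\qquad|q_{i+1}|\le|q_i|+\theta_i\delta .
\]
Summing gives $|p_i|\le\theta\delta$ and $|q_i|\le|q_0|+\theta\delta$. Hence $\delta\le2|q_0|$ and $|p_0|\le2\theta|q_0|$, which is (H2).
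\end{proof}

\section{Bernoulli property}

\subsection{Independence in the fiber}\label{sect:fiber}

Fix any partition $\xi$ satisfying (P2). The next proposition is the approximate Markov property. It does not use mixing.

\begin{proposition}\label{prop:markov}
Let $\kappa,\eta>0$ and write $s=e^{-2\kappa n}$. There are finite partitions $\cB_n$ of $Y$, defined for large $n$, with the following properties.
\begin{itemize}
\item[(B1)] $\#\cB_n\le Cs^{-d}$, and $m(\partial_t\cB_n)\le C\sqrt{t/s}$ for all $t>0$.
\item[(B2)] Apart from one atom of $m$-measure less than $\eta$, every $B\in\cB_n$ satisfies $\vol(B)\ge s^d/C$ and $\vol_B(\partial_t\cB_n)\le Ct/s$ for all $t>0$.
\item[(B3)] For every $\kappa$-regular sequence $(\cA_n)$, and for both $\lambda=\vol$ and $\lambda=m$,
\[
\limsup_{n\to\infty}\int\bigl\|m_y^{\xi\vee\cB_n}-\lambda_{\cB_n(y)}\bigr\|_{\cA_n}\,\rd m(y)\le\eta .
\]
\end{itemize}
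\end{proposition}

\begin{proof}
Let $0<\theta<\min(\eta,1/3)$. It will be chosen at the end in terms of $\eta$ and $d$. Take $L_y$ from (P1) with $\gamma\le\kappa\beta/100$.

\medskip\noindent\emph{Step 1: the cubes.}
Compose the charts of a finite smooth atlas with all invertible rational matrices. For almost every $z$, one of these countably many charts $\Phi$ satisfies
\begin{equation}\label{eq:chart}
\|(D_z\Phi\circ L_z)^{-1}-\Id\|<\theta/2 .
\end{equation}
By inner regularity, there are finitely many disjoint compact sets $K_j$, of total measure greater than $1-\theta$, such that \eqref{eq:chart} holds on $K_j$ for a single chart $\Phi_j$. Restrict these charts to disjoint neighborhoods $U_j$ of the $K_j$, and identify $U_j$ with its image.

In each chart, take the grid of side $s$ that Lemma \ref{lem:grid} gives for $m|_{U_j}$. For large $n$, the cubes that meet $K_j$ lie in a fixed compact subset of $U_j$. Let $\cB_n$ consist of these cubes, for all $j$, together with the complement of their union. Since the charts are fixed and smooth, (B1) and (B2) hold.

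To prove (B3), we may refine $\cA_n$ and assume that its atoms have $\dist_n$-diameter at most $e^{-\kappa n/2}$. Let $G_n$ be the set of $z\in\bigcup K_j$ such that:
\begin{itemize}
\item[(G1)] in its chart, $z$ is at distance more than $2d\theta s$ from the walls of the grid;
\item[(G2)] $\|L_{T^iz}^{\pm1}\|\le e^{\gamma n}$ for $0\le i\le n$;
\item[(G3)] $\dist_n(z,y')<e^{-\kappa n}$ implies $y'\in\cA_n(z)$.
\end{itemize}
By Lemma \ref{lem:grid}, (P1) and $\kappa$-regularity,
\begin{equation}\label{eq:G}
\limsup_{n\to\infty} m(G_n^c)\le\theta+C_d\sqrt{2d\theta}.
\end{equation}

\medskip\noindent\emph{Step 2: a graph and its cube have almost the same itineraries.}
Let $B=B^u\times B^{cs}\subset U_j$ be a cube of $\cB_n$. Let $\varphi\colon\R^u\to\R^{d-u}$ be a $\theta$-Lipschitz function whose graph over $B^u$ lies in $B$. Denote by $\nu_\varphi$ the lift to this graph of the normalized Lebesgue measure of $B^u$. We claim that for large $n$, uniformly in $B$ and $\varphi$,
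\begin{equation}\label{eq:graph}
\|\nu_\varphi-\Leb_B\|_{\cA_n}\le2d\theta+\nu_\varphi(G_n^c).
\end{equation}
It suffices to show that for every $A\in\cA_n$ and every constant $b\in B^{cs}$,
\begin{equation}\label{eq:atom}
\nu_b(A)\ge(1-\theta)^{2u}\,\nu_\varphi(A\cap G_n).
\end{equation}
Indeed, averaging \eqref{eq:atom} over $b$ gives $\nu_\varphi(A)-\Leb_B(A)\le2d\theta\,\nu_\varphi(A)+\nu_\varphi(A\setminus G_n)$, and we sum the positive parts over $A$.

If $A\cap B\cap G_n$ is empty, \eqref{eq:atom} is trivial. Otherwise pick a point $z$ in this set and move the origin of $\Phi_j$ to $z$. Put
\[
\psi_i(v)=\exp_{T^iz}\bigl(e^{\gamma i}L_{T^iz}v\bigr),\qquad
T_0=\psi_0^{-1}\circ\Phi_j^{-1},\qquad T_i=\psi_i^{-1}\circ T\circ\psi_{i-1}\quad(1\le i\le n).
\]
We consider the maps $T_i$ on the ball $V=\{|v|\le e^{-\kappa n/4}\}$. By (G2), the linear maps $e^{\gamma i}L_{T^iz}$ and their inverses have norm at most $e^{2\gamma n}$.

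For $i\ge1$, the derivative $D_0T_i$ is $e^{-\gamma}$ times a block matrix from (P1), so its blocks satisfy the bounds of Lemma \ref{lem:holonomy}. Since $T$ is $C^{1+\beta}$, the remainder $R_i=T_i-D_0T_i$ satisfies
\[
\Lip(R_i|_V)\le Ce^{4\gamma n}\bigl(e^{2\gamma n-\kappa n/4}\bigr)^\beta\le Ce^{-\kappa\beta n/10}.
\]
For $i=0$, take the identity as the linear part. By \eqref{eq:chart}, the remainder $R_0=T_0-\Id$ satisfies $\Lip(R_0|_V)\le\theta/2+Ce^{\gamma n-\kappa n/4}$. For large $n$, these $n+1$ Lipschitz constants sum to at most $\theta$. Extend each $R_i$ to $\R^d$ by precomposing with the $1$-Lipschitz retraction onto $V$. Lemma \ref{lem:holonomy} now gives a map $H$.

Let $y=(w,\varphi(w))\in A\cap B\cap G_n$, and put $y'=(H(w),b)$. Since $|\varphi(w)-b|\le ds$, conditions (H2) and (G1) show that $H(w)\in B^u$. Since $y$ and $z$ lie in $A$, we have
\[
|\psi_i^{-1}(T^iy)|\le e^{2\gamma n-\kappa n/2}\qquad(0\le i\le n),
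\]
and also $|\Phi_j(y)|\le ds$. So the orbit of $y$ stays in $\frac12V$. By (H2), the orbit of $y'$ under the extended maps stays within $2ds$ of it, and hence in $V$. It therefore represents the true $T$-orbit of $y'$, and
\[
\dist_n(y,y')\le Ce^{2\gamma n}s<e^{-\kappa n}.
\]
By (G3), $y'\in A$. Thus $H$ maps $\{w\in B^u:(w,\varphi(w))\in A\cap G_n\}$ into $\{w'\in B^u:(w',b)\in A\}$, and (H1) gives \eqref{eq:atom}.

\medskip\noindent\emph{Step 3: conditional measures are almost graph measures.}
Consider a typical point $y\in K_j$. By \eqref{eq:chart}, $E^u(y)$ has slope at most $\theta/2$ in the chart $\Phi_j$. So near $y$, the disc in (P2) is the graph of a $\theta$-Lipschitz function $\varphi$, and $m^\xi_y$ is the lift of a measure $\omega(w)\,\rd w$ with $\omega\in L^1$. Almost every $y$ lies over a Lebesgue point of $\omega$ at which $\omega>0$.

If $n$ is large and $y\in G_n$, then by (G1) the graph of $\varphi$ over $B^u$ lies in $B=\cB_n(y)$. The Lebesgue point property shows that $m_y^{\xi\vee\cB_n}=(m^\xi_y)_B$ differs from $\nu_\varphi$ by $o(1)$ in total variation. Likewise $\vol_B$ differs from $\Leb_B$ by $o(1)$. With \eqref{eq:graph}, we obtain for almost every $y\in Y$
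\[
\bigl\|m_y^{\xi\vee\cB_n}-\vol_{\cB_n(y)}\bigr\|_{\cA_n}\le2d\theta+m_y^{\xi\vee\cB_n}(G_n^c)+\mathbf 1_{G_n^c}(y)+o(1).
\]
By dominated convergence and \eqref{eq:G}, the upper limit in (B3) for $\lambda=\vol$ is at most $2d\theta+2\theta+2C_d\sqrt{2d\theta}$. Choose $\theta$ so that this is at most $\eta/2$.

Finally, $m_B$ is the average of $m_y^{\xi\vee\cB_n}$ over $y\in B$. By convexity, the upper limit of $\int\|m_{\cB_n(y)}-\vol_{\cB_n(y)}\|_{\cA_n}\,\rd m(y)$ is also at most $\eta/2$. The triangle inequality gives (B3) for $\lambda=m$.
\end{proof}

We now bring in mixing. The Markov property is applied once at time $0$ and once at time $\lceil\epsilon n\rceil$.

\begin{proposition}\label{prop:indep}
Assume \eqref{eq:mix} with $\lambda=m$ or $\lambda=\vol$. Let $0<\epsilon<1$ and $N=\lceil\epsilon n\rceil$. If $(\cA_n)$ is $\kappa$-regular for every $\kappa>0$, then $\dep(T^{-N}\cA_n,\xi)\to0$.
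\end{proposition}

\begin{proof}
Fix $\eta>0$, and choose $\kappa>0$ with $(8d+14)\kappa<c\epsilon$. Let $\cB=\cB_n$ and $\cB'=\cB_n'$ be given by Proposition \ref{prop:markov} for $(3\kappa,\eta)$ and $(\kappa,\eta)$, respectively. Their cubes have sides $e^{-6\kappa n}$ and $e^{-2\kappa n}$.

\medskip\noindent\emph{Step 1: mixing between cubes.}
Put $t=e^{-7\kappa n}$. For an atom $B$ of $\cB$ or $\cB'$, let $h_B=\min\{1,\dist(\cdot,Y\setminus B)/t\}$. Then $h_B\le\mathbf1_B$ and $\|h_B\|_{\Lip}\le2/t$. By \eqref{eq:mix}, for $B\in\cB$ and $B'\in\cB'$,
\begin{align*}
\lambda(B\cap T^{-N}B')&\ge\int (h_{B'}\circ T^N)\,h_B\,\rd\lambda\\
&\ge\lambda(B\setminus\partial_t\cB)\,m(B'\setminus\partial_t\cB')-Ct^{-2}e^{-cN}.
\end{align*}
Dividing by $\lambda(B)$ and summing the deficits over $B'$, we get
\[
\|m-\lambda_B\|_{T^{-N}\cB'}\le\lambda_B(\partial_t\cB)+m(\partial_t\cB')+\frac{C\,\#\cB'\,t^{-2}e^{-cN}}{\lambda(B)} .
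\]
Multiply by $m(B)$ and sum over the cubes $B$ with $m(B)>0$. We use (B1) if $\lambda=m$, and both (B1) and (B2) if $\lambda=\vol$. The first two terms contribute at most $Ce^{-\kappa n/2}$. Since $\sum m(B)/\lambda(B)\le Ce^{6d\kappa n}$, the third contributes at most $Ce^{(8d+14)\kappa n-c\epsilon n}$. The remaining atom has measure less than $\eta$, so
\begin{equation}\label{eq:cubes}
\limsup_{n\to\infty}\int\|\lambda_{\cB(y)}-m\|_{T^{-N}\cB'}\,\rd m(y)\le\eta .
\end{equation}

\medskip\noindent\emph{Step 2: the cube at time $N$ is almost independent of $\xi$.}
Since $N\le n$, property (B1) shows that the sequence $T^{-N}\cB'_n$ is $3\kappa$-regular. Hence (B3) for $\cB$, together with \eqref{eq:cubes}, gives
\begin{equation}\label{eq:equi}
\dep(\cB',T^N\xi)=\dep(T^{-N}\cB',\xi)\le\dep(T^{-N}\cB',\xi\vee\cB)\le2\eta+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: so is the itinerary after time $N$.}
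The partition $\zeta=T^N\xi$ is coarser than $\xi$. Therefore
\[
m^\zeta_y-m=\int\bigl(m_z^{\xi\vee\cB'}-m_{\cB'(z)}\bigr)\,\rd m^\zeta_y(z)+\sum_{B'\in\cB'}\bigl(m^\zeta_y(B')-m(B')\bigr)\,m_{B'} .
\]
Take $\|\cdot\|_{\cA_n}$ and integrate in $y$ to obtain
\[
\dep(\cA_n,\zeta)\le\int\bigl\|m_z^{\xi\vee\cB'}-m_{\cB'(z)}\bigr\|_{\cA_n}\,\rd m(z)+\dep(\cB',\zeta).
\]
By (B3) for $\cB'$ and \eqref{eq:equi}, the right side is at most $3\eta+o(1)$. The left side equals $\dep(T^{-N}\cA_n,\xi)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:skew}

Define $S_i\tau$, $i\in\mathbb Z$, by $S_0\tau=\mathbf0$ and $S_{i+1}\tau=S_i\tau+\tau\circ f^i$. Then $F^i(x,y)=(f^ix,\rho_{S_i\tau(x)}y)$, and
\[
\rho_{S_i\tau(x)}=\sigma_i\circ T^i,\qquad\text{where }\sigma_i=\rho_{S_i\tau(x)-i\mu(\tau)} .
\]
The maps $\sigma_i$ depend on $x$ and preserve $m$. By compactness, $\Lip\rho_{\mathbf t}\le C^{1+\|\mathbf t\|}$. So Birkhoff's theorem gives, for almost every $x$,
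\begin{equation}\label{eq:sigma}
\max_{|i|\le n}\Lip\sigma_i\le e^{o(n)} .
\end{equation}
Fix a finite partition $\cP$ of $Y$ with $m(\partial_t\cP)\le C\sqrt t$ for all $t>0$, and put $\cP^x_i=(\sigma_iT^i)^{-1}\cP$.

\begin{lemma}\label{lem:fiber}
Suppose that $x$ satisfies \eqref{eq:sigma}. Let $0<\epsilon<1$ and $N=\lceil\epsilon n\rceil$. Then
\[
\dep\Bigl(\bigvee_{i=N}^n\cP^x_i,\ \bigvee_{i<0}\cP^x_i\Bigr)\to0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
The first partition is $T^{-N}\cA_n$, where $\cA_n=\bigvee_{i=N}^n(\sigma_iT^{i-N})^{-1}\cP$. By \eqref{eq:sigma},
\[
m(\partial^n_t\cA_n)\le Cn\,\bigl(e^{o(n)}t\bigr)^{1/2},
\]
so $(\cA_n)$ is $\kappa$-regular for every $\kappa>0$. Proposition \ref{prop:indep} applied to $\xi_l=T^{-l}\xi$ gives $\dep(T^{-N}\cA_n,\xi_l)\to0$ for each fixed $l$.

It remains to compare $\xi_l$ with $\zeta=\bigvee_{i<0}\cP^x_i$. Suppose that $\ell(T^ly)\le e^{\chi l/2}$. By (P2) and \eqref{eq:sigma}, for all $i\ge1$,
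\[
\diam\sigma_{-i}T^{-i}\bigl(\xi_l(y)\bigr)<t_i:=C_xe^{-\chi(i+l)/2},
\]
where $C_x$ does not depend on $i$, $l$ or $y$. Hence $\xi_l(y)\subset\zeta(y)$ unless $\sigma_{-i}T^{-i}y\in\partial_{t_i}\cP$ for some $i$. It follows that $m_y^{\xi_l\vee\zeta}=m_y^{\xi_l}$ outside a set of measure at most
\[
\eta_l=m\{\ell>e^{\chi l/2}\}+C\sum_{i\ge1}\sqrt{t_i}.
\]
Thus
\[
\dep(T^{-N}\cA_n,\zeta)\le\dep(T^{-N}\cA_n,\xi_l\vee\zeta)\le\dep(T^{-N}\cA_n,\xi_l)+\eta_l .
\]
Let $n\to\infty$, and then $l\to\infty$, noting that $\eta_l\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $(X\times Y,\mu\times m)$, let $Z_i$ be the atom of $\cP$ containing $\rho_{S_i\tau(x)}y$. Let $\pi_n(x)$ be the law of $(Z_0,\dots,Z_{n-1})$ given $x$, and let $\pi_n(x,Z_{<0})$ be its law given $x$ and $(Z_i)_{i<0}$.

For two laws on words of length $n$, let $\bar d_n$ be the least expected fraction of differing letters over all couplings. It is at most $N/n$ plus the total variation distance between the laws of the letters in positions $N,\dots,n-1$. Since $\epsilon$ is arbitrary in Lemma \ref{lem:fiber}, dominated convergence in $x$ gives
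\begin{equation}\label{eq:vwb}
\delta_n:=\mathbb E\,\bar d_n\bigl(\pi_n(x,Z_{<0}),\pi_n(x)\bigr)\to0 .
\end{equation}

We approximate $Z$ by a process with conditionally independent blocks. Mark each integer with probability $p\in(0,1)$, and attach to each integer $i$ a uniform random variable $V_i\in[0,1]$. All these choices are independent of each other and of $(x,y)$. Consecutive marks cut $\mathbb Z$ into blocks.

For a block $I=[i,i+n)$, take an optimal coupling of $\pi_n(f^ix,Z_{<i})$ and $\pi_n(f^ix)$, say the lexicographically least one. Use $V_i$ to draw a word $\bar Z_I$ from this coupling, conditioned on its first word being $Z_I$. This defines a process $\bar Z$, jointly stationary with $(f^ix,Z_i)_{i\in\mathbb Z}$. The origin occupies a given position in a block of length $n$ with probability $p^2(1-p)^{n-1}$. So by \eqref{eq:vwb},
\begin{equation}\label{eq:close}
\mathbb P(Z_0\ne\bar Z_0)=\sum_{n\ge1}np^2(1-p)^{n-1}\delta_n\to0\qquad\text{as }p\to0 .
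\end{equation}

Given $x$, the marks, $Z_{<i}$ and $V_{<i}$, the word $Z_I$ has law $\pi_n(f^ix,Z_{<i})$, so $\bar Z_I$ has law $\pi_n(f^ix)$. The earlier words of $\bar Z$ are functions of these data. Hence, given $x$ and the marks, the words $\bar Z_I$ are independent with laws $\pi_n(f^ix)$. We would obtain the same law for $(x,\bar Z)$ by using $V_i$ to draw $\bar Z_I$ directly from $\pi_n(f^ix)$. Therefore $(f^ix,\bar Z_i)_{i\in\mathbb Z}$ is a factor of the product of $(X,f,\mu)$ with an i.i.d.\ process, and this product is Bernoulli.

Let $\cR$ be a finite partition of $X$. By (O1), the process $(\cR(f^ix),\bar Z_i)$ is Bernoulli. By \eqref{eq:close} and (O2), so is $(\cR(f^ix),Z_i)$. In other words, the factor of $F$ generated by $\cR\times\cP$ is Bernoulli.

Finally, let $\cR_j$ be finite partitions increasing to the partition of $X$ into points, and let $\cP_j=\cQ_1\vee\cQ_{1/2}\vee\dots\vee\cQ_{1/j}$. By \eqref{eq:Q}, each $\cP_j$ is an admissible choice of $\cP$. The factors generated by $\cR_j\times\cP_j$ increase to the whole system, so $F$ is Bernoulli by (O3).
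\end{proof}

\section{Proof of Theorem \ref{thm:DQ}}\label{sect:DQ}

\begin{proof}[Proof of Theorem \ref{thm:DQ}]
The equilibrium state of a H\"older potential for a topologically mixing Anosov diffeomorphism is Bernoulli \cite[Theorem 4.1]{Bow75}. In both cases the action preserves $m$. Since $\mu(\tau)\ne\mathbf0$, the hypotheses on the action apply to $T=\rho_{\mu(\tau)}$.

In case (a), $m$ is an SRB measure of $T$, and taking $\mathbf t=n\mu(\tau)$ gives \eqref{eq:mix} with $\lambda=m$. In particular $m$ is ergodic for $T$. In case (b), $m$ is the limit SRB measure of $T$, so it is an ergodic SRB measure satisfying \eqref{eq:mix} with $\lambda=\vol$.

Theorem \ref{thm:main} now shows that $F$ is Bernoulli. As a $C^1$ diffeomorphism of a closed manifold, $F$ has finite entropy. By Ornstein's isomorphism theorem \cite{Orn74}, it is therefore isomorphic to a Bernoulli shift on a finite alphabet.
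\end{proof}

\end{document}
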